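# Isoperimetric Regions of Small Volume without Regularity Theory

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. 1. The family of pseudo-balls. 2. Pseudo-balls minimize perimeter for given volume and center. 3. Application to the isoperimetric problem. References.

## Introduction

### 0.1 The isoperimetric profile, earlier work

**Definition 0.1.** Let $(M,g)$ be a smooth Riemannian manifold without boundary, of dimension $n\ge2$. Its *isoperimetric profile* $I(v)$ is the infimum of the perimeters $P(E)$ of smooth relatively compact domains $E$ of volume $v$. A *solution of the isoperimetric problem* is a set of least perimeter among all sets of finite perimeter with the same volume. Sets that differ by a null set are identified.

We write $B_R$ for the Euclidean ball of radius $R$ about the origin, and put $B=B_1$, $\omega_n=|B|$ and $c_n=n\omega_n^{1/n}$. Geodesic balls are written $B(p,t)$. For small volumes the following results are known.

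1. A homogeneous manifold has solutions invariant under the stabilizer of a point. This is an unpublished theorem of Kleiner, reported in [To].
2. In a compact manifold, solutions are bounded by nearly round spheres (Morgan and Johnson [MJ]; see also Ros [Ro]).
3. Nardulli [N1] reduced the problem to the minimization of a function on $M$, using his regularity theorem [N2]. He treated noncompact manifolds in [N3].

### 0.2 Results

We give a short proof of the main theorem of [N1]. The reader may take $M$ to be compact. All we use is *bounded geometry*, in the following sense: the injectivity radius is positive, and the coefficients of $g$ in normal coordinates, on balls of a fixed radius, are bounded in every $C^k$ uniformly in the center. Homogeneous manifolds are therefore included.

**Theorem 1.** *There exist $r_0>0$, a smooth function $f:M\times\mathbb R\to\mathbb R$ and a family of domains $\beta(p,r)$ with the following properties. For $0<r<r_0$,*
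$$I(\omega_nr^n)=\inf_{p\in M}f(p,r),$$
*and a set of volume $\omega_nr^n$ solves the isoperimetric problem if and only if it equals $\beta(p,r)$ for some minimum point $p$ of $f(\cdot,r)$. Every isometry $k$ of $M$ satisfies $f(kp,r)=f(p,r)$ and $\beta(kp,r)=k\beta(p,r)$.*

The proofs known to us start from a minimizer and show by compactness that its rescalings converge to a ball. They then use the regularity theory of Allard or De Giorgi to make this convergence smooth. That last step is the deep one.

Here we compare an arbitrary set directly with a smooth candidate. We need no regularity theory for minimizers, no mean curvature bound, no monotonicity formula and no compactness theorem for sets. Existence (for compact $M$) and smoothness of the solutions come out as conclusions.

### 0.3 Pseudo-balls

**Definition 0.2.** A set $E$ contained in a normal ball about $p$ is *centered at $p$* if $\int_E\exp_p^{-1}(x)\,d\mathrm{Vol}(x)=0$. A *pseudo-ball* is a smooth domain, centered at a point $p$, whose boundary is a radial graph about $p$ with mean curvature equal to an affine function of the normal coordinates.

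This normalization differs slightly from that of [N1]. Remark 3.4 shows that Theorem 1 holds with the original one as well.

**Theorem 2.** *For small $r>0$ there is a family of pseudo-balls $\beta(p,r)$, centered at $p$ and of volume $\omega_nr^n$, which is equivariant under isometries. The perimeter $f(p,r)=P(\beta(p,r))$ extends to a smooth invariant function on $M\times\mathbb R$.*

The next theorem takes the place of regularity theory.

**Theorem 3.** *For every $R\ge2$ there is $c>0$ such that, for all small $r>0$ and all $p\in M$, every set $E\subset B(p,Rr)$ of finite perimeter and volume $\omega_nr^n$ that is centered at $p$ satisfies*
$$P(E)\ \ge\ f(p,r)+c\,r^{-n-1}\,\mathrm{Vol}\big(E\,\Delta\,\beta(p,r)\big)^2 .$$

### 0.4 Perimeter and mass transport

Besides the implicit function theorem and Schauder theory on the sphere, we use four textbook facts. For the first three see [Ma].

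**(a)** A bounded set $F\subset\mathbb R^n$ of finite perimeter, with reduced boundary $\partial^*F$ and outer normal $\nu$, satisfies $\int_F\operatorname{div}X=\int_{\partial^*F}X\cdot\nu$ for $C^1$ fields $X$. Its perimeter for a metric $h$ is
$$P_h(F)=\int_{\partial^*F}\sqrt{\det h}\;(h^{ij}\nu_i\nu_j)^{1/2}\,d\mathcal H^{n-1}.$$

**(b)** If $\mu(t)=\mathrm{Vol}(E\setminus B(p,t))$, then for almost every $t$ below the injectivity radius
$$P(E\cap B(p,t))+P(E\setminus B(p,t))=P(E)-2\mu'(t).$$

**(c)** The Euclidean isoperimetric inequality: $c_n\|\phi\|_{L^{n/(n-1)}}\le|D\phi|(\mathbb R^n)$ for compactly supported $\phi\in BV(\mathbb R^n)$.

**(d)** The theorem of Brenier and McCann [Vi, Theorems 2.12 and 4.8]. Let $F\subset B_R$ be measurable with $|F|=|B|$. There are convex functions $\varphi,\psi$ on $\mathbb R^n$ whose gradients $T=\nabla\varphi:F\to B$ and $S=\nabla\psi:B\to F$ preserve Lebesgue measure and are inverse to each other almost everywhere. The absolutely continuous parts of $DT$ and $DS$ have determinant $1$ almost everywhere on $F$ and on $B$, respectively.

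In (d) we may assume that $|T|\le1$ and $|S|\le R$ on all of $\mathbb R^n$. It suffices to replace each potential by the supremum of its affine minorants whose slopes obey that bound.

### 0.5 The profile near $0$

Let $Sc$ denote the scalar curvature. Theorem 1 yields the following expansion; compare Druet [Dr]. In [N1] the remainder below is obtained when the maxima of $Sc$ are nondegenerate.

**Theorem 4.** *As $v\to0$,*
$$I(v)=c_nv^{\frac{n-1}n}\Big(1-\frac{\sup Sc}{2n(n+2)}\Big(\frac v{\omega_n}\Big)^{2/n}+O(v^{4/n})\Big).$$
*If $\beta(p,r)$ is a solution, then $Sc(p)\ge\sup Sc-O(r^2)$.*

### 0.6 Plan of the article and sources

1. Section 1 proves Theorem 2 by the Lyapunov–Schmidt method of Ye [Ye], Pacard and Xu [PX] and Nardulli [N1].

2. Section 2 proves Theorem 3. It rests on a Euclidean bound for the moment of inertia, Proposition 2.1. This bound is a variant of the quantitative isoperimetric inequalities of Fusco and Julin [FJ], Gambicchia and Pratelli [GP], and Hensel and Laux [HL]. The closest is [HL], which also avoids regularity theory and proceeds by slicing, approximation by graphs and spherical harmonics. We use none of these results.

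   Our proof of the bound modifies the transport argument of Gromov and of Figalli, Maggi and Pratelli [FMP], so that no trace inequality is needed. Lemma 2.3 combines an integration by parts like that in [CE] with a weighted Poincaré inequality of the type in [BS]. Julin [Ju] used a strong stability inequality to absorb a perturbation of the perimeter, and calibrations with an affine multiplier appear in [HL]. What we believe to be new is the proof of Proposition 2.1 and its transfer to pseudo-balls.

3. Section 3 confines competitors to a ball and deduces Theorems 1 and 4. The confinement combines localization, in the spirit of Bérard and Meyer [BM] and of the averaging over grids in [N1], with Almgren's truncation argument [Al].

## 1 The family of pseudo-balls

### 1.1 Rescaled normal coordinates

Let $e:\mathbb R^n\to T_pM$ be a linear isometry, and let $g_{ij}$ be the coefficients of $g$ in the corresponding normal coordinates. Let $g_{e,r}$ be the metric with coefficients $g_{ij}(rx)$. For $r\neq0$ it is the pull-back of $r^{-2}g$ by $x\mapsto\exp_p(r\,ex)$. It is smooth in $(e,r,x)$, also at $r=0$. For every $k$ and $R$,
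$$\|g_{e,r}-g_{\rm eucl}\|_{C^k(B_R)}=O(r^2)\qquad\text{uniformly in }e.\tag{1}$$

Fix $\alpha\in(0,1)$. For small $u\in C^{3,\alpha}(\mathbb S^{n-1})$ put
$$\Omega_u=\{t\theta:\ \theta\in\mathbb S^{n-1},\ 0\le t<1+u(\theta)\}.$$
Let $H_{e,r}(u)(\theta)$ be the mean curvature of $\partial\Omega_u$ for $g_{e,r}$ at the point $(1+u(\theta))\theta$. Mean curvature is the divergence of the outer unit normal, so it equals $n-1$ on the Euclidean unit sphere.

### 1.2 Existence and equivariance

*Proof of Theorem 2.* For $\lambda\in\mathbb R$ and $a\in\mathbb R^n$ define
$$\Psi_{e,r}(u,\lambda,a)=\Big(H_{e,r}(u)-\lambda-a\cdot(1+u)\theta,\ \ \mathrm{Vol}_{g_{e,r}}(\Omega_u)-\omega_n,\ \ \int_{\Omega_u}x\,d\mathrm{Vol}_{g_{e,r}}\Big).$$
This map takes values in $C^{1,\alpha}\times\mathbb R\times\mathbb R^n$. Its components are smooth functions of $(e,r,\lambda,a,\theta,u,\nabla u,\nabla^2u)$, or integrals of such functions. Hence it is smooth, and its derivatives in $(r,u,\lambda,a)$ are locally bounded uniformly in $e$.

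At $r=0$ the map does not depend on $e$ and vanishes at $(0,n-1,0)$. Its differential there is
$$(\dot u,\dot\lambda,\dot a)\longmapsto\Big(-\Delta\dot u-(n-1)\dot u-\dot\lambda-\dot a\cdot\theta,\ \int_{\mathbb S^{n-1}}\dot u,\ \int_{\mathbb S^{n-1}}\dot u\,\theta\Big).$$
This is an isomorphism. The last two components prescribe the spherical harmonics of $\dot u$ of degrees $0$ and $1$. The operator $-\Delta-(n-1)$ is invertible on their orthogonal complement. Finally, $\dot\lambda$ and $\dot a$ adjust the first component in degrees $0$ and $1$.

By the implicit function theorem, for $|r|<r_1$ the map $\Psi_{e,r}$ has exactly one zero in a fixed rotation-invariant neighborhood of $(0,n-1,0)$. This zero depends smoothly on $(e,r)$. By (1),
$$\|u\|_{C^{3,\alpha}}+|\lambda-(n-1)|+|a|=O(r^2).\tag{2}$$
Schauder theory shows that $u$ is smooth. We set
$$\beta(p,r)=\exp_p(r\,e\,\Omega_u),\qquad f(p,r)=r^{n-1}P_{g_{e,r}}(\Omega_u).$$

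By uniqueness, replacing $e$ by $e\circ O$ with $O\in O(n)$ replaces $\Omega_u$ by $O^{-1}\Omega_u$. So $\beta$ and $f$ do not depend on the frame. For an isometry $k$ we have $g_{dk\circ e,r}=g_{e,r}$, which gives the equivariance of $\beta$ and the invariance of $f$. To define both for all real $r$, compose with a diffeomorphism $\mathbb R\to(-r_1,r_1)$ equal to the identity near $0$. (At $r=0$ the domain shrinks to the point $p$.) ∎

## 2 Pseudo-balls minimize perimeter for given volume and center

### 2.1 Perimeter controls the moment of inertia

In §§2.1–2.4 the metric is Euclidean, $R\ge2$, and the positive constants $c,C$ depend only on $n$ and $R$. For a set $F\subset B_R$ of finite perimeter, put $w=\chi_F-\chi_B$ and
$$\delta(F)=P(F)-P(B)-(n-1)\int w,\qquad V(F)=\int w\,(|x|^2-1)=\int_{F\Delta B}\big||x|^2-1\big| .$$
The part of $B_R$ where $\big||x|^2-1\big|\le s$ has measure at most $Cs$. Thus $|F\Delta B|\le Cs+V(F)/s$ for all $s>0$, and so
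$$|F\Delta B|^2\le C\,V(F).\tag{3}$$

**Proposition 2.1.** *If $F\subset B_R$ has finite perimeter, $|F|=|B|$ and $\int_Fx=0$, then $V(F)\le C\,\delta(F)$.*

Fix such a set, write $\delta=\delta(F)=P(F)-n|F|$, and take $T,S$ from (d). Define
$$W=\int_F|x-T|^2=\int_B|S-y|^2,\qquad D=\int_FT\cdot(x-T)=\int_By\cdot(S-y).$$
Then
$$V(F)=\int_F\big(|x|^2-|T|^2\big)=W+2D.\tag{4}$$
We shall estimate $D$ by working on $F$, and $W$ by working on $B$.

Both estimates use one inequality for matrices. Let $\mathcal A$ be the set of positive symmetric matrices of determinant at least $1$. By Minkowski's determinant inequality, the closed set $\mathcal A$ is convex and stable under the addition of nonnegative symmetric matrices. For $A\in\mathcal A$ with eigenvalues $\lambda_i$, put $\tau(A)=\operatorname{tr}A-n$. The arithmetic–geometric mean inequality gives $\sum\sqrt{\lambda_i}\ge n$, so $\sum(\sqrt{\lambda_i}-1)^2\le\tau(A)$. Therefore, in operator norm,
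$$\tau(A)\ge0,\qquad\|A-\mathrm{Id}\|\le\tau(A)+2\sqrt{\tau(A)}.\tag{5}$$

### 2.2 Transport to the ball

**Lemma 2.2.** *We have $\delta\ge0$ and $D\le(R+1)\delta+2\sqrt{\delta W}$.*

*Proof.* Let $T_\varepsilon$ be a standard mollification of $T$. Then $|T_\varepsilon|\le1$, and $A_\varepsilon=DT_\varepsilon$ is symmetric and nonnegative. For $0\le t\le\frac1{2(R+1)}$ consider the field
$$X=T_\varepsilon+t\,(1-|T_\varepsilon|^2)(T_\varepsilon-x).$$
On $\overline{B_R}$ we have $|X|\le|T_\varepsilon|+\frac12(1-|T_\varepsilon|^2)\le1$. Hence
$$P(F)\ge\int_F\operatorname{div}X=\int_F\Big[\operatorname{tr}A_\varepsilon+t(1-|T_\varepsilon|^2)(\operatorname{tr}A_\varepsilon-n)+2t\,A_\varepsilon T_\varepsilon\cdot(x-T_\varepsilon)\Big].$$
The last term is at most $\|A_\varepsilon\|\le\operatorname{tr}A_\varepsilon$ in absolute value, so the integrand is at least $-tn$.

By Lebesgue's differentiation theorem for measures, $T_\varepsilon\to T$ and $A_\varepsilon\to A$ almost everywhere, where $A$ is the density of the absolutely continuous part of $DT$. By (d), $A\in\mathcal A$ almost everywhere on $F$. Write $\tau=\tau(A)$. We apply Fatou's lemma and discard the middle term, whose limit is nonnegative:
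$$\delta\ge\int_F\big[\tau+2t\,AT\cdot(x-T)\big].$$
The choice $t=0$ gives $0\le\int_F\tau\le\delta$. The choice $t=\frac1{2(R+1)}$, together with (5) and $|x-T|\le R+1$, gives
$$(R+1)\delta\ \ge\ D+\int_F\big[(R+1)\tau-(\tau+2\sqrt\tau)\,|x-T|\big]\ \ge\ D-2\int_F\sqrt\tau\,|x-T|.$$
The last integral is at most $\sqrt{\delta W}$ by the Cauchy–Schwarz inequality. ∎

### 2.3 Transport from the ball

**Lemma 2.3.** *We have $W\le CD$.*

*Proof.* For $0<\varepsilon<\frac12$, let $S_\varepsilon$ be the mollification of $S$ by a kernel supported in $B_\varepsilon$. Put
$$U(y)=\frac{S_\varepsilon((1-\varepsilon)y)}{1-\varepsilon}-y,\qquad y\in\overline B.$$
Then $U$ is smooth and $|U|\le2R+1$. By (d) and the properties of $\mathcal A$, we have $\mathrm{Id}+DU\in\mathcal A$ on $B$. In particular $\operatorname{div}U\ge0$.

For distinct $y,z\in B$, let $J(y,z)$ be the integral of $\operatorname{div}U$ over the segment $[y,z]$ with respect to length. Let $\bar A\in\mathcal A$ be the average of $\mathrm{Id}+DU$ on this segment. Then
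$$U(y)-U(z)=(\bar A-\mathrm{Id})(y-z),\qquad J=|y-z|\,\tau(\bar A).$$
By (5), $|U(y)-U(z)|\le J+3\sqrt J$. Using this when $J\le1$, and the bound on $|U|$ when $J>1$, we get
$$|U(y)-U(z)|^2\le C\,J(y,z).\tag{6}$$

We integrate over $B\times B$. Let $x$ be the running point of the segment, and write $y=x-s\theta$ and $z=x+t\theta$ with $\theta\in\mathbb S^{n-1}$. Polar coordinates for $z-y$ give
$$\int_B\int_BJ\,dy\,dz=\int_B\operatorname{div}U(x)\int_{\mathbb S^{n-1}}\int_0^{l_-}\!\!\int_0^{l_+}(s+t)^{n-1}\,dt\,ds\,d\theta\,dx,$$
where $l_\pm$ is the distance from $x$ to $\partial B$ in the direction $\pm\theta$. Here $s+t\le2$, and $l_-l_+=1-|x|^2$ by the intersecting chords theorem. So (6) yields
$$\int_B\int_B|U(y)-U(z)|^2\le C\int_B(1-|x|^2)\operatorname{div}U=2C\int_Bx\cdot U .$$

As $\varepsilon\to0$, $U$ converges boundedly and almost everywhere to $S-y$. This limit has mean zero, because $\int_BS=\int_Fx=0$. The left side therefore tends to $2\omega_nW$, and the right side tends to $2CD$. ∎

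*Proof of Proposition 2.1.* The two lemmas give $W\le C\delta+C\sqrt{\delta W}$, hence $W\le C\delta$. Lemma 2.2 then gives $D\le C\delta$, and (4) concludes. ∎

### 2.4 Relaxing the constraints

**Corollary 2.4.** *Let $F\subset B_R$ have finite perimeter and $\omega_n/2\le|F|\le2\omega_n$. Put $\sigma=\big|\int w\big|+\big|\int w\,x\big|$. Then*
$$\delta(F)\ge c\,V(F)-C\sigma^2 .$$

*Proof.* Write $F=b+tG$, where $|G|=|B|$ and $\int_Gx=0$. Then $\frac12\le t\le2$, $G\subset B_{4R}$ and $|b|+|t-1|\le C\sigma$. A change of variables gives
$$\delta(F)=t^{n-1}\delta(G)+\delta(B_t),\qquad V(F)=t^{n+2}V(G)+V(B_t)+|F|\,|b|^2 .$$
The polynomials $t\mapsto\delta(B_t)$ and $t\mapsto V(B_t)$ vanish at $t=1$ together with their first derivatives. Both are therefore $O(\sigma^2)$. Now apply Proposition 2.1 to $G$. ∎

### 2.5 Calibrating the error in the metric

We split the Riemannian perimeter into a large multiple of the Euclidean one and a small convex remainder. The first is handled by Corollary 2.4, the second by the divergence theorem.

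*Proof of Theorem 3.* Constants may now also depend on $M$.

*Step 1: straightening the pseudo-ball.* Fix a smooth function $0\le\zeta\le1$, supported in $\{\frac12<|x|<\frac32\}$ and equal to $1$ near $\partial B$. With $u,\lambda,a$ as in §1.2, put
$$\Phi(x)=\big(1+\zeta(x)\,u(x/|x|)\big)x,\qquad h=\Phi^*g_{e,r},\qquad\rho=\sqrt{\det h}.$$
For small $r$, $\Phi$ is a diffeomorphism of $B_R$ taking $B$ to $\Omega_u$. By (1) and (2),
$$\|\Phi-\mathrm{id}\|_{C^3(B_R)}+\|h-g_{\rm eucl}\|_{C^2(B_R)}\le Cr^2.\tag{7}$$
The mean curvature of $\partial B$ for $h$ is $\lambda+a\cdot\Phi$.

Define $F\subset B_R$ by $E=\exp_p(r\,e\,\Phi(F))$, and let $w=\chi_F-\chi_B$. Since $E$ and $\beta(p,r)$ have the same volume and are both centered at $p$,
$$\int w\rho=0,\qquad\int w\rho\,\Phi=0.\tag{8}$$
So $\int w=\int w(1-\rho)$ and $\int wx=\int w(x-\rho\Phi)$, and (7) gives $\sigma\le Cr^2|F\Delta B|$. By (3), $\sigma^2\le Cr^4V(F)$. For small $r$, Corollary 2.4 applies and gives
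$$\delta(F)\ge c\,V(F).\tag{9}$$

*Step 2: the convex remainder.* Let $N(x,\xi)=\rho(x)\,(h^{ij}(x)\xi_i\xi_j)^{1/2}$ be the integrand of $P_h$. Put
$$K(x,\xi)=N(x,\xi)-(1-\kappa)|\xi|,\qquad\kappa=C_0r^2 .$$
If the constant $C_0$ is large enough, $K$ is nonnegative and convex in $\xi$. Indeed, on $|\xi|=1$ the function $N-|\xi|$ and its Hessian in $\xi$ are $O(r^2)$, and this Hessian annihilates $\xi$ by homogeneity. The Hessian of $\kappa|\xi|$ there is $\kappa$ times the projection onto $\xi^\perp$.

Define the vector field
$$Y(x)=\zeta(x)\,(\nabla_\xi K)(x,x).$$
By (7), $\|Y\|_{C^2}\le Cr^2$. Since $K(x,\cdot)$ is nonnegative, convex and homogeneous of degree one, we have $K(x,\xi)\ge Y(x)\cdot\xi$ for all $x$ and $\xi$. Equality holds when $\xi=x\in\partial B$. So, with $P$ denoting Euclidean perimeter, (a) gives
$$P_h(F)-P_h(B)\ge(1-\kappa)\big(P(F)-P(B)\big)+\int w\operatorname{div}Y.\tag{10}$$

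*Step 3: the pseudo-ball equation.* Near $\partial B$ we have $Y=\rho\,\mathbf n-(1-\kappa)x/|x|$, where $\mathbf n$ is the outer $h$-unit normal to the spheres $|x|=\text{const}$. On $\partial B$,
$$\operatorname{div}(\rho\,\mathbf n)=\rho\operatorname{div}_h\mathbf n=\rho\,(\lambda+a\cdot\Phi).$$
Hence the function
$$q=\operatorname{div}Y+(1-\kappa)(n-1)-\rho\,(\lambda+a\cdot\Phi)$$
vanishes on $\partial B$. Its gradient is $O(r^2)$ on $B_R$, by (2), (7) and the bound on $Y$. Therefore
$$|q|\le Cr^2\big||x|-1\big|\le Cr^2\big||x|^2-1\big|.$$

By (8), $\int w\rho\,(\lambda+a\cdot\Phi)=0$. Thus (10) and (9) give, for small $r$,
$$P_h(F)-P_h(B)\ \ge\ (1-\kappa)\,\delta(F)+\int wq\ \ge\ \big((1-\kappa)c-Cr^2\big)V(F)\ \ge\ \frac c2\,V(F).$$
The left side equals $r^{1-n}(P_g(E)-f(p,r))$. By (3) and (7), $V(F)$ is at least a constant times $r^{-2n}\,\mathrm{Vol}(E\Delta\beta(p,r))^2$. ∎

## 3 Application to the isoperimetric problem

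### 3.1 Confining a competitor to a ball

**Lemma 3.1.** *There is $\ell=\ell(n)\ge2$ such that the following holds for small $r$. Let $E\subset M$ have finite perimeter and volume $\omega_nr^n$. Either $E$ lies in a ball of radius $\ell r$, or some set of the same volume and strictly smaller perimeter lies in such a ball.*

*Proof.* We work with the metric $r^{-2}g$, so that $\mathrm{Vol}(E)=\omega_n$. Let $\ell=2(L+1)$, where $L=L(n)\ge1$ is a large number chosen below. In this proof $C$ depends only on $n$. The terms $o(1)$ tend to zero with $r$ for fixed $L$, uniformly in all points and sets.

Suppose the second alternative fails. Comparison with a geodesic ball then gives $P(E)\le n\omega_n+o(1)$.

*Step 1: averaging.* Let $G$ have finite perimeter and finite positive volume. Put
$$m(G)=\sup_p\mathrm{Vol}(G\cap B(p,L)),\qquad\eta_p=\big(1-d(p,\cdot)/L\big)_+ .$$
Apply Hölder's inequality and (c) to $\eta_p\chi_G$ in normal coordinates at $p$. By (1),
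$$(1-o(1))\,c_n\,m(G)^{-1/n}\int_G\eta_p\ \le\ \int_{\partial^*G}\eta_p+\frac1L\mathrm{Vol}(G\cap B(p,L)).$$
For every $x$ we have $\int_M\eta_p(x)\,dp=(1+o(1))\frac{\omega_nL^n}{n+1}$ and $\mathrm{Vol}\,B(x,L)=(1+o(1))\,\omega_nL^n$. Integration over $p\in M$ therefore gives
$$(1-o(1))\,c_n\,m(G)^{-1/n}\,\mathrm{Vol}(G)\le P(G)+\frac{n+1}L\mathrm{Vol}(G).\tag{11}$$
For $G=E$ this reads $(\omega_n/m(E))^{1/n}\le1+\frac{n+1}{nL}+o(1)$. So for small $r$ there is a point $p$ for which $\mu(t)=\mathrm{Vol}(E\setminus B(p,t))$ satisfies
$$\mu(L)\le C/L.\tag{12}$$

*Step 2: truncation.* Suppose that $\mu(L+1)>0$. Let $L<t<L+1$ and $E_t=E\cap B(p,t)$. Consider the dilation $x\mapsto sx$ in normal coordinates at $p$, with $1\le s\le2$. By (1), it multiplies the lengths of tangent vectors over $B(p,t)$ by factors $s\,(1+o(1)(s-1))\in[s^{1/2},s^2]$. So it multiplies volumes by at least $s$, and perimeters by at most $s^{2n}$.

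For large $L$, (12) gives $\mu(t)\le\omega_n/2$. By continuity, some $s\le\omega_n/(\omega_n-\mu(t))$ dilates $E_t$ to a set of volume $\omega_n$ in $B(p,\ell)$. That set has perimeter at least $P(E)$, whence
$$P(E_t)\ge s^{-2n}P(E)\ge P(E)-C\mu(t).$$
Next apply (11) to $G=E\setminus B(p,t)$, for which $m(G)\le\mu(t)$. Together with (b), this gives for almost every $t\in(L,L+1)$
$$-2\mu'\ \ge\ \tfrac12c_n\,\mu^{1-1/n}-C\mu\ \ge\ \tfrac14c_n\,\mu^{1-1/n}.$$
The last inequality holds by (12) if $L$ is large. Integrating $(\mu^{1/n})'\le-c_n/(8n)$ over $[L,L+1]$, we find $\mu(L)^{1/n}\ge c_n/(8n)$. For large $L$ this contradicts (12). Hence $E\subset B(p,L+1)$. ∎

**Lemma 3.2.** *For small $r$, every set $E\subset B(p_0,\ell r)$ of positive volume is centered at some point $p$ with $E\subset B(p,3\ell r)$.*

*Proof.* The function $p\mapsto\int_Ed(p,x)^2\,d\mathrm{Vol}(x)$ is larger outside $B(p_0,2\ell r)$ than at $p_0$. So it attains its minimum at a point $p$ of this ball. Its gradient there, $-2\int_E\exp_p^{-1}(x)\,d\mathrm{Vol}(x)$, vanishes. ∎

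### 3.2 Solutions are pseudo-balls

*Proof of Theorem 1.* Take $\beta$ and $f$ from Theorem 2. Choose $r_0$ so that Lemmas 3.1 and 3.2, and Theorem 3 with $R=3\ell$, apply for $0<r<r_0$. Let $E$ have finite perimeter and volume $\omega_nr^n$.

If $E$ lies in a ball of radius $\ell r$, take $p$ from Lemma 3.2. By Theorem 3,
$$P(E)\ge f(p,r)\ge\inf_Mf(\cdot,r).$$
Both inequalities are equalities exactly when $E=\beta(p,r)$ and $p$ is a minimum point. If $E$ lies in no such ball, Lemma 3.1 and the case just treated give $P(E)>\inf_Mf(\cdot,r)$.

On the other hand, each $\beta(p,r)$ is a smooth domain of volume $\omega_nr^n$ and perimeter $f(p,r)$. So the infimum of the perimeter is $\inf_Mf(\cdot,r)$, both among smooth domains and among sets of finite perimeter. It is attained precisely by the sets $\beta(p,r)$ with $p$ a minimum point. ∎

**Corollary 3.3.** *Each solution of small volume is a smooth domain $\beta(p,r)$, bounded by a sphere of constant mean curvature and invariant under all isometries that fix $p$. Solutions exist if $M$ is compact. If $M$ is homogeneous, every $\beta(p,r)$ with $0<r<r_0$ is a solution, which gives Kleiner's theorem.*

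*Proof.* The mean curvature is constant by the first variation formula for smooth domains. The invariance follows from the equivariance of $\beta$. The function $f(\cdot,r)$ attains its minimum if $M$ is compact, and it is constant if $M$ is homogeneous. ∎

**Remark 3.4.** In [N1] the manifold is compact, the equation of a pseudo-ball is $H=\lambda+a\cdot\theta$, and its center is the center of mass of its boundary. To obtain that family, replace $a\cdot(1+u)\theta$ by $a\cdot\theta$ in $\Psi_{e,r}$, and take the last integral over $\partial\Omega_u$. This only multiplies the last component of the differential by $n$. So §1.2 produces a second pair $\tilde\beta,\tilde f$, with the same smoothness and equivariance.

Theorem 1 holds for this pair too. Let $\beta(p,r)$ be a solution, and let $p'$ minimize $y\mapsto\int_{\partial\beta(p,r)}d(y,\cdot)^2$. As in Lemma 3.2, $p'\in B(p,4r)$. After rescaling, this function converges uniformly on $B_4$ to its Euclidean counterpart, whose only minimum point is the origin. Hence $d(p,p')=o(r)$.

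With parallel frames, the change between the rescaled normal coordinates at $p$ and at $p'$ thus tends smoothly to the identity. In the coordinates at $p'$, the solution is a set $\Omega_{\tilde u}$ with $\tilde u$ small in $C^{3,\alpha}$ and with constant mean curvature. By local uniqueness it equals $\tilde\beta(p',r)$. Since solutions exist, $\min\tilde f(\cdot,r)=I(\omega_nr^n)$, and the solutions are exactly the sets $\tilde\beta(p',r)$ at the minimum points.

### 3.3 Expansion of the profile

*Proof of Theorem 4.* Let $u$ be as in §1.2. For $0\le t\le1$ put
$$j(t)=P_{g_{e,r}}(\Omega_{tu})-(n-1)\mathrm{Vol}_{g_{e,r}}(\Omega_{tu}).$$
The derivative $j'(t)$ is the integral over $\partial\Omega_{tu}$ of $H-(n-1)$ times the normal velocity. Both factors are $O(r^2)$, so $j(1)=j(0)+O(r^4)$.

The volume density of $g_{e,r}$ is $1-\frac{r^2}6\mathrm{Ric}_p(ex,ex)$, plus an odd term of order $r^3$, plus $O(r^4)$. By the Gauss lemma, the same function is the area density on $\partial B$. Therefore
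$$P_{g_{e,r}}(B)=n\omega_n-\frac{\omega_nSc(p)}6r^2+O(r^4),\qquad\mathrm{Vol}_{g_{e,r}}(B)=\omega_n-\frac{\omega_nSc(p)}{6(n+2)}r^2+O(r^4).$$
Since $r^{1-n}f(p,r)=j(1)+(n-1)\omega_n$, we obtain, uniformly in $p$,
$$f(p,r)=n\omega_nr^{n-1}\Big(1-\frac{Sc(p)}{2n(n+2)}\,r^2+O(r^4)\Big).$$
Both assertions now follow from Theorem 1 by minimizing over $p$. ∎
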